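\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathsf k}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A relaxed triangle inequality permits low-dimensional isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
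We show that for $0<p<1$, every $n$-point metric space is isometric to a subset of a $p$-normed space of dimension
$$
O_p\Big((\log n)^{\frac{1}{1-p}}\Big).
$$
The exponent $1/(1-p)$ is optimal, even for embeddings of any constant distortion. More generally, for every distortion between $1$ and $\log n$ we find the worst-case dimension up to a power of $\log\log n$. This determines the exponent in the quasi-normed version of the dimension reduction problem of Johnson and Lindenstrauss. For normed targets, the dimension is known to be linear in $n$ for isometric embeddings and a power of $n$ for embeddings of constant distortion. Thus both of these lower bounds collapse when the triangle inequality in the target is weakened by a factor of $1+\e$.
\end{abstract}

\maketitle

\section{Introduction}

Given $p\in(0,1]$, a {\em $p$-norm} on a real vector space $X$ is a function $\|\cdot\|:X\to[0,\infty)$ that vanishes only at the origin and satisfies $\|tx\|=|t|\|x\|$ and $\|x+y\|^p\le\|x\|^p+\|y\|^p$ for all $t\in\R$ and $x,y\in X$. Our main result is as follows.

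\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ and let $(\cM,d)$ be a metric space with $n\ge 2$ points. There are a $p$-normed space $(X,\|\cdot\|)$ and a mapping $f:\cM\to X$ with $\|f(x)-f(y)\|=d(x,y)$ for all $x,y\in\cM$, and
\begin{equation}\label{eq:main}
\dim(X)\le C\log n\cdot\Big(\frac{C\log n}{1-p}\Big)^{\frac{p}{1-p}},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

A $p$-norm satisfies $\|x+y\|\le 2^{1/p-1}(\|x\|+\|y\|)$. Conversely, by the Aoki--Rolewicz theorem every quasi-norm is equivalent to a $p$-norm for some $p$; see~\cite{KPR84}. Theorem~\ref{thm:main} therefore says that for fixed $\e\in(0,1)$, if the triangle inequality in the target is allowed to fail by a factor of $1+\e$, then $(\log n)^{O(1/\e)}$ coordinates suffice to represent any $n$-point metric space exactly.

In order to explain in what sense~\eqref{eq:main} is sharp we need some terminology. For $D\ge1$, say that $(\cM,d)$ embeds into a $p$-normed space $X$ with distortion $D$ if there is $f:\cM\to X$ such that
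$$
\forall\,x,y\in\cM,\qquad \frac{1}{D}d(x,y)\le\|f(x)-f(y)\|\le d(x,y).
$$
A mapping that satisfies the second of these inequalities is called $1$-Lipschitz. Let $\kk_p(n,D)$ be the least $k$ such that each $n$-point metric space embeds with distortion $D$ into some $p$-normed space of dimension at most $k$. We write $[n]=\{1,\ldots,n\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide positive universal constants, and a subscript on them lists the parameters on which the constants may depend.

\begin{theorem}\label{thm:sharp}
For every $p\in(0,1)$, every $n\ge3$ and every $1\le D\le\log n$,
\begin{equation}\label{eq:sharp}
D^{-\frac{p}{1-p}}\Big(\frac{\log n}{\log\log n}\Big)^{\frac1{1-p}}\lesssim_p\kk_p(n,D)\lesssim_p D^{-\frac{p}{1-p}}(\log n)^{\frac1{1-p}}.
\end{equation}
In particular, if $p\in(0,1)$ and $D\ge 1$ are fixed, then $\kk_p(n,D)=(\log n)^{\frac{1}{1-p}+o(1)}$ as $n\to\infty$.
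\end{theorem}

The estimate~\eqref{eq:main} remains informative when $p$ tends to $1$ with $n$. To see this we use the following inequality of Naor~\cite[Theorem~1]{Nao17}. If $Y$ is a $k$-dimensional normed space and $(a_{ij})$ is an $n\times n$ symmetric stochastic matrix whose second-largest eigenvalue is $\lambda_2<1$, then all $y_1,\ldots,y_n\in Y$ satisfy
\begin{equation}\label{eq:naor}
\frac1{n^2}\sum_{i,j=1}^n\|y_i-y_j\|_Y^2\lesssim\Big(\frac{\log(2k)}{1-\lambda_2}\Big)^2\cdot\frac1n\sum_{i,j=1}^na_{ij}\|y_i-y_j\|_Y^2.
\end{equation}
Write from now on
$$
\eta=\frac1p-1.
$$
Let $X$ be a $k$-dimensional $p$-normed space, and let $Y$ be the normed space whose unit ball is the convex hull of the unit ball of $X$. Carath\'eodory's theorem gives $\|x\|_Y\le\|x\|_X\le(2k)^\eta\|x\|_Y$ for all $x\in X$. In an $n$-vertex $4$-regular expander the average distance is of order $\log n$. So, if such a graph embeds into $X$ with distortion $D$, then~\eqref{eq:naor} yields $(\log n)/D\lesssim(2k)^\eta\log(2k)$. As $Cte^t\le e^{(C+1)t}-1$ for $C,t\ge0$, the choice $t=\eta\log(2k)$ shows that
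\begin{equation}\label{eq:envelope}
\log\big(2\kk_p(n,D)\big)\gtrsim\frac1\eta\log\Big(1+\frac{\eta\log n}{D}\Big).
\end{equation}
A comparison of~\eqref{eq:main} and~\eqref{eq:envelope} gives the following statement, in which the constants do not depend on $p$.

\begin{corollary}\label{cor:uniform}
Fix $D\ge1$. If $n$ is large enough and $\frac12\le p\le1-\frac{1}{\sqrt{\log n}}$, then
$$
\log\kk_p(n,D)\asymp_D\frac{\log\log n}{1-p}.
$$
\end{corollary}

\subsection{The role of convexity in dimension reduction}
Johnson and Lindenstrauss asked~\cite[Problem~3]{JL84} whether $\kk_1(n,D)\lesssim\log n$ for some constant $D$. The quantity $\log n$ is what a comparison of volumes requires, so the question was whether volume is the only obstruction to representing a metric by a low-dimensional norm. Bourgain~\cite{Bou85} showed that it is not. Linial, London and Rabinovich~\cite{LLR95} sharpened his estimate to $\kk_1(n,D)\gtrsim(\log n)^2/D^2$, and Arias-de-Reyna and Rodr\'iguez-Piazza~\cite{AR92} proved that $\kk_1(n,D)\gtrsim_D n$ when $D<2$. Matou\v{s}ek~\cite{Mat96} then obtained $\kk_1(n,D)\gtrsim_D n^{c/D}$ for every $D$, where $c>0$ is universal. Apart from the value of $c$, this matches an upper bound of Johnson, Lindenstrauss and Schechtman~\cite{JLS87}. Inequality~\eqref{eq:naor} shows that every bounded-degree expander exhibits this behavior. A full account is given in the survey~\cite{Nao18}.

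Section~1.1 of~\cite{Nao18} proposes the study of dimension reduction for targets that are not normed spaces, and notes how little is known about it. Quasi-normed spaces are a basic test case. They retain the linear structure, the translation invariance and the homogeneity of a norm, and the volumetric obstruction applies to them as well. The only thing that is given up is the convexity of the unit ball. We do not know of a source that singles out this case, nor of an earlier bound on $\kk_p(n,D)$ for constant $D$ that is smaller than a power of $n$. The nearest result that we are aware of is Schechtman's theorem~\cite{Sch11} that $n$ points of $L_p$ embed almost isometrically into $\ell_p^{O(n)}$ when $0<p<2$.

Theorem~\ref{thm:sharp} shows that the question of Johnson and Lindenstrauss has a negative answer for each $p\in(0,1)$ too. However, the logarithmic prediction is now wrong only by a power, and this power tends to $1$ as $p\to0$. The exponential discrepancy that occurs for normed spaces is thus due to convexity.

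\begin{remark}\label{rem:dependence}
Unlike the Fr\'echet embedding into $\ell_\infty^n$, the embedding of Theorem~\ref{thm:main} must have a target that depends on $\cM$. Indeed, suppose that one $k$-dimensional $p$-normed space contains isometric copies of all the $2^{\binom n2}$ metrics on $[n]$ whose nonzero distances are in $\{1,2\}$. Translate these copies into the ball of radius $2$ and round them to an $\e$-net of that ball, where $4\e^p<2^p-1$. The rounded configuration determines the metric, and the net can be taken to have size $e^{O_p(k)}$. Hence $k\gtrsim_p n$.
\end{remark}

\subsection{Roadmap}
Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:sharp}, preceded by an outline. The lower bound in Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:lower}, which can be read independently. Section~\ref{sec:open} describes what is left open.

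\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

Throughout this section $(\cM,d)$ is a metric space with $n\ge2$ points, and $B(x,r)$ is its closed ball of radius $r$ around $x$.

\subsection{Overview}
Every metric space is isometric to a subset of its Lipschitz-free $p$-space~\cite{AK09,AACD20}, whose unit ball is the $p$-convex hull of the normalized differences of pairs of points. This space has dimension $n-1$. Our target is a random quotient of it, and the task is to show that passing to the quotient creates no shortcuts.

A shortcut is a representation of one normalized difference as a combination of others, with coefficients in the open unit ball of $\ell_p$. When $p<1$, all but $s^{-\eta}$ of the $\ell_1$ mass of such coefficients is carried by $s$ of them. This is the mechanism behind the estimates for Gelfand widths of $\ell_p$ balls in compressed sensing~\cite{Don06,CDD09,FPRU10}. There the underlying vectors form an orthonormal basis. Here they satisfy many linear relations, which are dictated by an arbitrary metric, and no Euclidean structure is given.

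We therefore construct a Euclidean structure that is suitable for all sparse combinations at once (Theorem~\ref{thm:ellipsoid}), at the price of a single factor of $\log n$. A Gaussian operator of rank $O(s\log n)$ then has no $s$-sparse vector near its kernel, and shortcuts disappear once $s^{\eta}$ is a large multiple of $\log n$. The resulting rank is of order $(\log n)^{1+1/\eta}=(\log n)^{1/(1-p)}$. Any further power of $\log n$ in Theorem~\ref{thm:ellipsoid} would spoil this exponent.

\subsection{Transportation cost}
Let $\cF$ be the space of all $z:\cM\to\R$ with $\sum_{x\in\cM}z(x)=0$. A {\em molecule} is a vector of the form
$$
\mm=\frac{\delta_x-\delta_y}{d(x,y)},\qquad x,y\in\cM,\ x\ne y.
$$
The transportation cost norm $\|\cdot\|_\cF$ is the norm on $\cF$ whose unit ball is the convex hull of the molecules. Its dual norm is the Lipschitz constant, so each molecule has norm $1$. For $s\in\N$, let $\Sigma_s\subseteq\cF$ be the set of linear combinations of at most $s$ molecules.

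A vector $h\in\Sigma_s$ is supported on a set $\mathcal N\subseteq\cM$ of at most $2s$ points. Real-valued Lipschitz functions extend from $\mathcal N$ to $\cM$ with the same constant, so $\|h\|_\cF$ can be computed within $\mathcal N$. Carath\'eodory's theorem therefore provides molecules $\mm_1,\ldots,\mm_{2s}$ and $c_1,\ldots,c_{2s}\ge0$ with
\begin{equation}\label{eq:optimal rep}
h=\sum_{i=1}^{2s}c_i\mm_i\qquad\text{and}\qquad\sum_{i=1}^{2s}c_i=\|h\|_\cF.
\end{equation}

\subsection{One ellipsoid for all sparse vectors}
By John's theorem~\cite{Joh48}, the span of any $s$ molecules is $\sqrt s$-isomorphic to a Euclidean space. The next theorem says that, up to a factor of $O(\log n)$, one Euclidean norm serves all of these subspaces. Its case $s=1$ is Bourgain's embedding theorem~\cite{Bou85}. It is related in spirit to the volume-respecting embeddings of~\cite{Fei00,KLMN05}, which control volumes of simplices instead of norms of linear combinations.

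\begin{theorem}\label{thm:ellipsoid}
There is a Hilbertian norm $|\cdot|$ on $\cF$ such that $|\mm|\lesssim\log n$ for every molecule $\mm$, and
\begin{equation}\label{eq:sparse john}
\forall\,s\in\N,\ \forall\,h\in\Sigma_s,\qquad\|h\|_\cF\le\sqrt s\,|h|.
\end{equation}
\end{theorem}

We postpone the proof, and first deduce a null space property in the sense of~\cite{CDD09}. For earlier work on sparse recovery in transportation cost, chiefly over planar grids, see~\cite{IP11,BIPRW16}.

\begin{corollary}\label{cor:kernel}
There is $1\le K\lesssim\log n$ such that for every $s\in\N$ there are $k\lesssim s\log n$ and a linear operator $\Gamma:\cF\to\R^k$ satisfying
\begin{equation}\label{eq:kernel}
\forall\,z\in\ker(\Gamma),\ \forall\,h\in\Sigma_s,\qquad\|z\|_\cF\le K\|z-h\|_\cF.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:kernel} assuming Theorem~\ref{thm:ellipsoid}]
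Let $A\lesssim\log n$ be the maximum of $|\mm|$ over all molecules. Let the matrix of $\Gamma$ in an orthonormal basis of $(\cF,|\cdot|)$ have independent centered Gaussian entries of variance $1/k$. On a given subspace of dimension at most $2s$, the inequalities
\begin{equation}\label{eq:rip}
\frac12|w|\le\|\Gamma w\|_2\le2|w|
\end{equation}
hold for all $w$ with probability at least $1-e^{Cs-ck}$, where $C,c>0$ are universal; see~\cite[Lemma~5.1]{BDDW08}. The set $\Sigma_{2s}$ is a union of at most $n^{4s}$ such subspaces. Hence for some $k\lesssim s\log n$ we can fix $\Gamma$ so that~\eqref{eq:rip} holds for every $w\in\Sigma_{2s}$.

Take $z\in\ker(\Gamma)$ and $h\in\Sigma_s$, and put $y=z-h$. We sparsify $y$ by Maurey's empirical method~\cite{Pis81}. The vector $y$ is $\|y\|_\cF$ times the expectation of a random molecule. Let $y_0$ be $\|y\|_\cF$ times the average of $s$ independent copies of that molecule. Since $\|\Gamma\mm\|_2\le2A$ for every molecule, the expectation of $\|\Gamma(y-y_0)\|_2^2$ is at most $4A^2\|y\|_\cF^2/s$. So, there is $y_0\in\Sigma_s$ with
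$$
\|y_0\|_\cF\le\|y\|_\cF\qquad\text{and}\qquad\|\Gamma(y-y_0)\|_2\le\frac{2A}{\sqrt s}\|y\|_\cF.
$$
Now $h+y_0\in\Sigma_{2s}$ and $\Gamma(h+y_0)=-\Gamma(y-y_0)$. By~\eqref{eq:sparse john} and~\eqref{eq:rip},
$$
\|h+y_0\|_\cF\le2\sqrt{2s}\,\|\Gamma(y-y_0)\|_2\le6A\|y\|_\cF.
$$
As $z=(h+y_0)+y-y_0$, we obtain~\eqref{eq:kernel} with $K=6A+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the upper bound in~\eqref{eq:sharp}, assuming Theorem~\ref{thm:ellipsoid}]
Fix $s\in\N$ and let $\Gamma$ be the operator that Corollary~\ref{cor:kernel} provides for the sparsity $s+1$. Equip $X=\Gamma(\cF)$ with
$$
\|\xi\|=\inf\bigg\{\Big(\sum_ic_i^p\Big)^{\frac1p}:\ \xi=\sum_ic_i\Gamma\mm_i\bigg\},
$$
where the infimum is over finite sums in which $c_i\ge0$ and each $\mm_i$ is a molecule. This functional is homogeneous, its $p$th power is subadditive, and it dominates a positive multiple of the Euclidean norm. Thus $X$ is a $p$-normed space and $\dim(X)\lesssim s\log n$. Fix $x_0\in\cM$ and put $f(x)=\Gamma(\delta_x-\delta_{x_0})$. If $\mm$ is the molecule of a pair $x\neq y$, then $\|f(x)-f(y)\|=d(x,y)\|\Gamma\mm\|\le d(x,y)$. It remains to bound $\|\Gamma\mm\|$ from below.

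Suppose that $\Gamma\mm=\sum_ic_i\Gamma\mm_i$, where $c_1\ge c_2\ge\ldots\ge0$. Write
$$
\rho=\Big(\sum_{i\ge1}c_i^p\Big)^{\frac1p}\qquad\text{and}\qquad b=\Big(\sum_{i\ge2}c_i^p\Big)^{\frac1p}.
$$
Then $sc_{s+1}^p\le b^p$, and therefore $\sum_{i>s}c_i\le c_{s+1}^{1-p}b^p\le s^{-\eta}b$. Apply~\eqref{eq:kernel} to $z=\mm-\sum_ic_i\mm_i\in\ker(\Gamma)$ and $h=\mm-\sum_{i\le s}c_i\mm_i\in\Sigma_{s+1}$. This gives
\begin{equation}\label{eq:no shortcut}
1-\sum_ic_i\le\|z\|_\cF\le Ks^{-\eta}b.
\end{equation}

Choose first $s=\lceil(2K/(1-p))^{1/\eta}\rceil$, so that $Ks^{-\eta}\le(1-p)/2\le1-2^{-\eta}$. Assume for contradiction that $\rho<1$. Then $c_1,b<1$, and for $i\ge2$ we have $c_i^p\le1/2$, whence $c_i^{1-p}\le2^{-\eta}$. Consequently,
$$
1-\sum_ic_i>\sum_ic_i^p\big(1-c_i^{1-p}\big)\ge(1-2^{-\eta})b^p\ge Ks^{-\eta}b,
$$
which contradicts~\eqref{eq:no shortcut}. So $\|\Gamma\mm\|=1$ for every molecule, i.e., $f$ is an isometry. With this value of $s$ the dimension of $X$ satisfies~\eqref{eq:main}. This proves Theorem~\ref{thm:main}, and also the upper bound in~\eqref{eq:sharp} for $D<2$.

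If $2\le D\le\log n$, choose instead $s=\lceil(2K/D)^{1/\eta}\rceil\lesssim_p((\log n)/D)^{1/\eta}$. Both $\sum_ic_i$ and $b$ are at most $\rho$, so~\eqref{eq:no shortcut} gives $1\le(1+D/2)\rho\le D\rho$. Hence $f$ has distortion $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ellipsoid}}
We will embed $\cF$ into an $L_1$ space so that each molecule essentially occupies a set of measure $O(\log n)$ and has $L_2$ norm $O(\sqrt{\log n})$. Then~\eqref{eq:sparse john} will follow from the Cauchy--Schwarz inequality.

Bounding transportation cost by a sum over scales is a familiar device~\cite{Cha02}. Our use of local volume growth to share a budget of $\log n$ among the scales is taken from~\cite{FRT04,KLMN05}, and partitions of unity that are adapted to volume growth appear in~\cite{LN05}. What we need in addition is a smooth construction in which the sum over scales telescopes exactly.

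\subsubsection{Scales and local growth}
For $j\in\Z$, give each pair $x,y\in\cM$ the length $0$ if $d(x,y)\le2^j/n$, and the length $d(x,y)$ otherwise. Let $d_j$ be the resulting shortest-path pseudometric, and denote its closed balls by $B_j(x,r)$. A simple path has fewer than $n$ edges, so
\begin{equation}\label{eq:dj}
d(x,y)-2^j\le d_j(x,y)\le d(x,y).
\end{equation}
For $x\in\cM$ define
$$
g_j(x)=\log\frac{|B_j(x,2^j)|}{|B_j(x,2^{j-2})|},\qquad\Lambda_j(x)=1+\log\frac{|B(x,2^{j+2})|}{|B(x,2^{j-4})|},
$$
and
$$
\sigma_j(x)=1+\max_{w\in\cM}\sqrt{g_j(w)}\Big(1-\frac{8d_j(x,w)}{2^j}\Big)_+.
$$
The choice $w=x$ shows that $\sigma_j(x)^2\ge1+g_j(x)$. By telescoping,
\begin{equation}\label{eq:budget}
\sum_{j\in\Z}\big(\Lambda_j(x)-1\big)=6\log n.
\end{equation}

Suppose that $d(x,y)\le2^{j-4}$. Only points $w$ with $d_j(x,w)\le3\cdot2^{j-4}$ contribute to $\sigma_j(x)$ or $\sigma_j(y)$. By~\eqref{eq:dj}, such a point satisfies $B_j(w,2^{j-2})\supseteq B(x,2^{j-4})$ and $B_j(w,2^j)\subseteq B(x,2^{j+2})$, so $g_j(w)\le\Lambda_j(x)$. It follows that
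\begin{equation}\label{eq:sigma}
\sigma_j(x)\le2\sqrt{\Lambda_j(x)}\qquad\text{and}\qquad|\sigma_j(x)-\sigma_j(y)|\le8\sqrt{\Lambda_j(x)}\,\frac{d(x,y)}{2^j}.
\end{equation}

\subsubsection{Partitions of unity}
For $x\in\cM$ define vectors $\theta_j(x),v_j(x),u_j(x)\in\R^\cM$ by
$$
\theta_j(x)_a=\sigma_j(x)^2\Big(1-\frac{d_j(x,a)}{2^j}\Big)_+,\qquad v_j(x)_a=e^{\theta_j(x)_a}-1,\qquad u_j(x)=\frac{v_j(x)}{\|v_j(x)\|_2}.
$$
Then $u_j(x)$ is a nonnegative unit vector, and by~\eqref{eq:dj} it is supported in $B(x,2^{j+1})$. Note that $\sigma_j(x)$ and $u_j(x)$ depend on $x$ only through the function $d_j(x,\cdot)$.

\begin{lemma}\label{lem:unit vectors}
If $d(x,y)\le2^{j-4}$, then
$$
\|u_j(x)-u_j(y)\|_2\lesssim\big(\sigma_j(x)+\sigma_j(y)\big)\sqrt{\Lambda_j(x)}\,\frac{d(x,y)}{2^j}.
$$
\end{lemma}

\begin{proof}
For $\beta\ge1$ we have $e^{3\beta/4}-1\ge(e^{3/4}-1)e^{3(\beta-1)/4}\ge e^{(\beta-1)/2}$. Hence, for every $w\in\cM$,
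\begin{equation}\label{eq:v large}
\|v_j(w)\|_2^2\ge|B_j(w,2^{j-2})|\,e^{\sigma_j(w)^2-1}\ge|B_j(w,2^j)|.
\end{equation}
Let $\e=\max_a|\theta_j(x)_a-\theta_j(y)_a|$. By~\eqref{eq:sigma},
$$
\e\le|\sigma_j(x)^2-\sigma_j(y)^2|+\sigma_j(x)^2\frac{d(x,y)}{2^j}\le10\big(\sigma_j(x)+\sigma_j(y)\big)\sqrt{\Lambda_j(x)}\,\frac{d(x,y)}{2^j}.
$$
If $\theta_j(x)_a>\theta_j(y)_a$, then $a\in B_j(x,2^j)$ and $0\le v_j(x)_a-v_j(y)_a\le\e(v_j(x)_a+1)$. The same holds with $x$ and $y$ interchanged. Together with~\eqref{eq:v large}, this gives
$$
\|v_j(x)-v_j(y)\|_2\le2\e\big(\|v_j(x)\|_2+\|v_j(y)\|_2\big).
$$
The normalizations of two nonzero vectors $v,v'$ are within distance $2\|v-v'\|_2/\max\{\|v\|_2,\|v'\|_2\}$ of each other. Therefore $\|u_j(x)-u_j(y)\|_2\le8\e$.
\end{proof}

\subsubsection{Flattening}
Let $\chi(t)=2(1-t)_+$ for $t>0$. For $\tau\ge1$ and $\alpha>0$ define $F_{\tau,\alpha}:(0,\infty)\to[0,\infty)$ by
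$$
F_{\tau,\alpha}(t)=\frac1{\tau^2}\chi\Big(\frac{t}{\tau^2\alpha^2}\Big),
$$
and set $F_{\tau,0}=0$. This function has integral $\alpha^2$, its support has measure $\tau^2\alpha^2$, and $\|F_{\tau,\alpha}\|_{L_2}\lesssim\alpha/\tau$. Differentiation followed by a change of variable gives $\|\partial_\alpha F_{\tau,\alpha}\|_{L_2}\lesssim1/\tau$ and $\|\partial_\tau F_{\tau,\alpha}\|_{L_2}\lesssim\alpha/\tau^2$. By varying first $\alpha$ and then $\tau$, we see that whenever $\tau\ge\tau'\ge1$ and $\alpha,\alpha'\ge0$,
\begin{equation}\label{eq:F}
\|F_{\tau,\alpha}-F_{\tau',\alpha'}\|_{L_2}\lesssim\frac{|\alpha-\alpha'|}{\tau}+\alpha'(\tau-\tau').
\end{equation}

Equip $\Omega=\cM\times\cM\times(0,\infty)$ with the product of counting measure and Lebesgue measure. Put $\tau_j(x)=\sigma_j(x)+\sigma_{j+1}(x)$, and define $\Phi_j(x):\Omega\to[0,\infty)$ by
$$
\Phi_j(x)(a,b,t)=2^jF_{\tau_j(x),\,u_j(x)_au_{j+1}(x)_b}(t).
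$$
Since $u_j(x)\otimes u_{j+1}(x)$ is a unit vector, we have, using~\eqref{eq:sigma} for the last inequality,
\begin{equation}\label{eq:Phi size}
\|\Phi_j(x)\|_{L_1}=2^j,\qquad\|\Phi_j(x)\|_{L_2}\lesssim2^j,\qquad\big|\mathrm{supp}\,\Phi_j(x)\big|=\tau_j(x)^2\lesssim\Lambda_j(x)+\Lambda_{j+1}(x).
\end{equation}
If $d(x,y)\le2^{j-4}$, then by summing the square of~\eqref{eq:F} over $(a,b)$ and applying Lemma~\ref{lem:unit vectors} and~\eqref{eq:sigma} at the scales $j$ and $j+1$,
\begin{align}
\|\Phi_j(x)-\Phi_j(y)\|_{L_2}&\lesssim2^j\,\frac{\|u_j(x)-u_j(y)\|_2+\|u_{j+1}(x)-u_{j+1}(y)\|_2}{\max\{\tau_j(x),\tau_j(y)\}}+2^j|\tau_j(x)-\tau_j(y)|\nonumber\\
&\lesssim d(x,y)\sqrt{\Lambda_j(x)+\Lambda_{j+1}(x)}.\label{eq:Phi lip}
\end{align}
Finally, if $2^j\ge nd(x,y)$, then $d_j(x,y)=d_{j+1}(x,y)=0$, and so
\begin{equation}\label{eq:Phi equal}
\Phi_j(x)=\Phi_j(y).
\end{equation}

\subsubsection{Completion of the proof of Theorem~\ref{thm:ellipsoid}}
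For $z\in\cF$ let $T_jz=\sum_xz(x)\Phi_j(x)$, and regard $Tz=(T_jz)_{j\in\Z}$ as a function on $\Z\times\Omega$.

Let $\mm$ be the molecule of a pair $x\ne y$. We use~\eqref{eq:Phi size} at the scales $2^j<16d(x,y)$, we use~\eqref{eq:Phi equal} at the scales $2^j\ge nd(x,y)$, and we use~\eqref{eq:Phi lip} at the remaining $O(\log n)$ scales. In view of~\eqref{eq:budget}, the outcome is
\begin{equation}\label{eq:T L2}
\|T\mm\|_{L_2}^2\lesssim\log n.
\end{equation}
Let $E_\mm\subseteq\Z\times\Omega$ be the union of the sets $\{j\}\times(\mathrm{supp}\,\Phi_j(x)\cup\mathrm{supp}\,\Phi_j(y))$ over those $j$ for which $d(x,y)/100\le2^j<nd(x,y)$. By~\eqref{eq:budget}, \eqref{eq:Phi size} and~\eqref{eq:Phi equal},
\begin{equation}\label{eq:E}
|E_\mm|\lesssim\log n\qquad\text{and}\qquad\|T\mm\|_{L_1(E_\mm^c)}\le\frac{1}{d(x,y)}\sum_{2^j<d(x,y)/100}2^{j+1}\le\frac1{25}.
\end{equation}

We claim next that
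\begin{equation}\label{eq:T L1}
\forall\,z\in\cF,\qquad\|z\|_\cF\le6\|Tz\|_{L_1}.
\end{equation}
Define $z_j\in\cF$ by $z_j(a)=\sum_xz(x)u_j(x)_a^2$. If $2^j$ is less than every nonzero distance in $\cM$, then $u_j(x)=\delta_x$ and $z_j=z$. If $j$ is large, then $d_j$ vanishes identically, so $u_j(x)$ does not depend on $x$ and $z_j=0$. For every $j$,
$$
z_j-z_{j+1}=\sum_{a,b\in\cM}\gamma_j(a,b)(\delta_a-\delta_b),
$$
where
$$
\gamma_j(a,b)=\sum_{x\in\cM}z(x)u_j(x)_a^2u_{j+1}(x)_b^2=2^{-j}\int_0^\infty T_jz(a,b,t)\,\mathrm dt.
$$
If $\gamma_j(a,b)\ne0$, then $d(a,b)\le2^{j+1}+2^{j+2}=6\cdot2^j$. Hence $\|z_j-z_{j+1}\|_\cF\le6\|T_jz\|_{L_1}$, and~\eqref{eq:T L1} follows by summing over $j$.

Now take $h\in\Sigma_s$, represent it as in~\eqref{eq:optimal rep}, and let $E=E_{\mm_1}\cup\ldots\cup E_{\mm_{2s}}$. By~\eqref{eq:E} and~\eqref{eq:T L1},
$$
\|h\|_\cF\le6\|Th\|_{L_1(E)}+6\sum_{i=1}^{2s}c_i\|T\mm_i\|_{L_1(E^c)}\le6\sqrt{|E|}\,\|Th\|_{L_2}+\frac6{25}\|h\|_\cF.
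$$
As $|E|\lesssim s\log n$, there is a universal constant $C$ such that $\|h\|_\cF\le C\sqrt{s\log n}\,\|Th\|_{L_2}$. Define $|z|=C\sqrt{\log n}\,\|Tz\|_{L_2}$. This is a Hilbertian norm on $\cF$ that satisfies~\eqref{eq:sparse john}, and~\eqref{eq:T L2} shows that $|\mm|\lesssim\log n$ for every molecule.\qed

\section{Optimality of the exponent}\label{sec:lower}

The convexification argument that led to~\eqref{eq:envelope} yields only the exponent $p/(1-p)$. It relies on Carath\'eodory's theorem, which uses about $k$ terms in dimension $k$. The missing factor of $\log n$ comes from the freedom to choose the terms: when each of them can be selected from $\sqrt n$ candidates, sums of roughly $k/\log n$ terms already have to collide. We will exploit such collisions in a random graph.

In this section $p\in(0,1)$ is fixed, $n$ is large in terms of $p$, and
$$
\ell=\frac{\log n}{\log\log n}.
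$$

\begin{proposition}\label{prop:lower}
For every positive integer $k\le(\log n)^{1/(1-p)}$ there is a metric $d$ on $[n]$ with the following property. If $X$ is a $p$-normed space with $\dim(X)\le k$ and $f:[n]\to X$ is $1$-Lipschitz, then there are $x,y\in[n]$ such that
$$
d(x,y)\gtrsim_p\ell\qquad\text{and}\qquad\|f(x)-f(y)\|\lesssim_p\Big(1+\frac k\ell\Big)^\eta.
$$
\end{proposition}

\begin{proof}[Proof of the lower bound in~\eqref{eq:sharp} assuming Proposition~\ref{prop:lower}]
Bounded values of $n$ only affect the implicit constant. Let $k=\kk_p(n,D)$, where $D\le\log n$. We may assume that $k\le(\log n)^{1/(1-p)}$. Proposition~\ref{prop:lower} then gives $1+k/\ell\gtrsim_p(\ell/D)^{1/\eta}$, so it suffices to check that $k\gtrsim_p\ell$. An embedding of the $n$-point equilateral space yields $n$ points with mutual distances in $[1,D]$. The open balls of radius $2^{-1/p}$ around them are disjoint and lie in a ball of radius $(D^p+1/2)^{1/p}$. Comparing volumes, $n\le(2D^p+1)^{k/p}$, as required.
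\end{proof}

We now fix the parameters for the proof of Proposition~\ref{prop:lower}. Put
$$
V=[n],\qquad N=\lfloor\sqrt n\rfloor,\qquad P=\lceil k^{1/p}\rceil,\qquad R=\lceil P\log n\rceil.
$$
Let $r=\lceil C_p(1+k/\ell)\rceil$ and $m=2r$. For large $n$, the numbers $m$ and $R$ are bounded by a power of $\log n$ that does not depend on the constant $C_p$. We can therefore choose $C_p$ so that
\begin{equation}\label{eq:choice of r}
\binom mrN^{-r}\le\frac1{16Q},\qquad\text{where}\qquad Q=(4mR+1)^k.
\end{equation}
We regard $z\in V^{2m}$ also as a list of $m$ ordered pairs $z^{(i)}=(z_{2i-1},z_{2i})$. The uniform probability measure on $V^{2m}$ is denoted by $\mu$. If $g$ maps $V$ into a vector space, write
$$
S_g(z)=\frac1m\sum_{i=1}^m\big(g(z_{2i-1})-g(z_{2i})\big).
$$

\subsection{Colliding sums}
A {\em summary} is a pair $(g,W)$, where $g:V\to\{-R,\ldots,R\}^k$ and $W\subseteq V^2$ has at most $mN$ elements. For large $n$ there are at most $e^{nH}$ summaries, where $H=1+k\log(2R+1)$.

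Given a summary, let $\cG_0(g,W)$ be the set of $z\in V^{2m}$ for which there are $w\in V^{2m}$ and $I\subseteq[m]$ with $|I|\le r$ such that
\begin{equation}\label{eq:exchange}
S_g(w)=S_g(z),\qquad w^{(i)}=z^{(i)}\ \text{ for } i\in I,\qquad w^{(i)}\in W\ \text{ for } i\notin I.
\end{equation}
In words, at least half of the pairs of $z$ can be traded for pairs from $W$ without changing the sum. The next lemma uses a planting argument of the kind that appears in proofs of the spread lemma~\cite{ALWZ21,MNSZ22}.

\begin{lemma}\label{lem:collision}
For every probability measure $\nu$ on $V^2$ and every $g:V\to\{-R,\ldots,R\}^k$, there is a subset $W$ of the support of $\nu$ with $|W|\le mN$ and $\nu^{\otimes m}(\cG_0(g,W))\ge15/16$.
\end{lemma}

\begin{proof}
Let $(\xi_{i,a})_{i\in[m],a\in[N]}$ be independent samples from $\nu$. For $\alpha\in[N]^m$, let $z(\alpha)$ be the list of pairs $(\xi_{i,\alpha_i})_{i\in[m]}$. Choose $\alpha$ uniformly at random, independently of the samples, and let $W=\{\xi_{i,a}:\ a\ne\alpha_i\}$. Then $z(\alpha)$ has law $\nu^{\otimes m}$ and is independent of $W$. So, it suffices to prove that $z(\alpha)\in\cG_0(g,W)$ with probability at least $15/16$.

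Condition on the samples. The mapping $\alpha\mapsto S_g(z(\alpha))$ takes at most $Q$ values. Hence, with probability at least $15/16$ the fiber that contains $\alpha$ has more than $N^m/(16Q)$ elements. At most $\binom mrN^{m-r}$ elements of $[N]^m$ agree with $\alpha$ in $r$ or more coordinates. By~\eqref{eq:choice of r}, such a fiber therefore contains some $\alpha'$ that agrees with $\alpha$ in fewer than $r$ coordinates. Now~\eqref{eq:exchange} holds with $w=z(\alpha')$ and $I=\{i:\ \alpha_i'=\alpha_i\}$.
\end{proof}

\subsection{The random graph}
Put $\Delta=\lceil100m^2(H+\log n)\rceil$ and $J=\lceil\log_2\log n\rceil$. Choose the following objects uniformly at random and independently: ordered pairs $\omega_1,\ldots,\omega_{n\Delta}\in V^2$, and functions
$$
\varphi_{j,t,i}:V\to V,\qquad(j,t,i)\in[J]\times[\Delta]\times[2m].
$$
Let $\mathsf G$ be the graph on $V$ whose edges are the pairs $\omega_1,\ldots,\omega_{n\Delta}$ and all the pairs $\{v,\varphi_{j,t,i}(v)\}$. Let $\nu$ be the empirical distribution of $\omega_1,\ldots,\omega_{n\Delta}$.

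For $y\in V^{2m}$ and an arbitrary function $\pi:[2m]\to[2m]$, write $y\circ\pi=(y_{\pi(i)})_{i\in[2m]}$. Given a summary $(g,W)$, define inductively for $j\in[J]$ the set $\cG_j(g,W)$ of all $y\in\cG_0(g,W)$ such that
\begin{equation}\label{eq:descend}
\forall\,\pi:[2m]\to[2m],\ \exists\,t\in[\Delta],\qquad\big(\varphi_{j,t,i}(y_{\pi(i)})\big)_{i\in[2m]}\in\cG_{j-1}(g,W).
\end{equation}

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $n\to\infty$, the following assertions hold.
\begin{enumerate}
\item[(a)] Every vertex of $\mathsf G$ has degree at most $10mJ\Delta$.
\item[(b)] Every summary satisfies $|\nu^{\otimes m}(\cG_0(g,W))-\mu(\cG_0(g,W))|\le3/16$.
\item[(c)] Every summary with $\mu(\cG_0(g,W))\ge3/4$ satisfies $\mu(\cG_j(g,W))\ge1/2$ for all $j\in[J]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of a vertex is at most $2mJ\Delta$ plus a sum of independent indicators whose mean is at most $4mJ\Delta$. Since $\Delta\ge100\log n$, assertion (a) follows from the Chernoff bound.

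For (b), fix a set $\cG\subseteq V^{2m}$. Among $m$ independent uniform indices in $[n\Delta]$ a repetition occurs with probability at most $m^2/(n\Delta)\le1/16$. So the expectation of $\nu^{\otimes m}(\cG)$ is within $1/16$ of $\mu(\cG)$. Changing one of the pairs $\omega_1,\ldots,\omega_{n\Delta}$ changes $\nu^{\otimes m}(\cG)$ by at most $m/(n\Delta)$. By the bounded differences inequality~\cite{McD89}, $\nu^{\otimes m}(\cG)$ deviates from its expectation by more than $1/8$ with probability at most $2e^{-n\Delta/(32m^2)}\le2e^{-2nH}$. The sets $\cG_0(g,W)$ are deterministic and there are at most $e^{nH}$ of them, so (b) follows.

For (c), fix a summary and $j\in[J]$. Condition on all the functions $\varphi_{j',t,i}$ with $j'<j$. They determine $\cG_{j-1}(g,W)$, and we suppose that this set has measure at least $1/2$. Call $y\in V^{2m}$ {\em blocked} if~\eqref{eq:descend} fails. For fixed $y$ and $\pi$, the $\Delta$ tuples in~\eqref{eq:descend} are independent and have law $\mu$. This is so even if $y\circ\pi$ has repeated entries, because different coordinates use different functions. Thus $y$ is blocked with probability at most $(2m)^{2m}2^{-\Delta}$. Moreover, these events are independent for tuples that use pairwise disjoint sets of vertices.

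Let $q=\lceil n/(16m^2)\rceil$. Fewer than $q$ tuples use fewer than $n/(8m)$ vertices in total, and the tuples that meet a set of this size have measure at most $1/4$. So, if the blocked tuples have measure greater than $1/4$, then we can greedily select $q$ pairwise disjoint ones among them. By the choice of $\Delta$, this has probability at most
$$
\big(n^{2m}(2m)^{2m}2^{-\Delta}\big)^q\le2^{-\Delta q/2}\le e^{-2nH}.
$$
If it does not happen, then $\mu(\cG_j(g,W))\ge\mu(\cG_0(g,W))-1/4$. Assertion (c) follows by a union bound over the summary and the first index $j$ at which it fails.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop:lower}}
Fix an outcome for which the conclusions of Lemma~\ref{lem:random} hold. Let $d_{\mathsf G}$ be the (possibly infinite) shortest-path distance in $\mathsf G$, and define
$$
d=\min\{d_{\mathsf G},L\},\qquad\text{where}\qquad L=\Big\lfloor\frac{\log(n/4)}{\log(10mJ\Delta)}\Big\rfloor.
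$$
Then $d$ is a metric on $V$, and $\ell\lesssim_pL\le\log n$. By (a), at most $n/4$ vertices are at distance less than $L$ from any given vertex.

Let $f:V\to X$ be $1$-Lipschitz. We may assume that $\dim(X)=k$ and $f(1)=0$. Choose vectors $b_1,\ldots,b_k$ in the unit ball of $X$ that span a parallelepiped of maximal volume. By Cramer's rule, the coordinates of any $\xi\in X$ in this basis are at most $\|\xi\|$ in absolute value. Let $g(v)\in\{-R,\ldots,R\}^k$ be obtained by rounding down the coordinates of $Pf(v)$. Then
$$
\Big\|f(v)-\frac1P\sum_{i=1}^kg(v)_ib_i\Big\|^p\le\frac k{P^p}\le1.
$$
Consequently, all $z,w\in V^{2m}$ satisfy
\begin{equation}\label{eq:rounding}
S_g(z)=S_g(w)\quad\Longrightarrow\quad\|S_f(z)-S_f(w)\|^p\le4m^{1-p}.
\end{equation}

Let $W$ be the set that Lemma~\ref{lem:collision} provides for $\nu$ and $g$, and abbreviate $\cG_j=\cG_j(g,W)$. Each pair in $W$ is at distance at most $1$. By (b) we have $\mu(\cG_0)\ge3/4$, so by (c) we have $\mu(\cG_j)\ge1/2$ for every $j\le J$. Define
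$$
A_j=\max\big\{\|S_f(y\circ\pi)\|^p:\ y\in\cG_j,\ \pi:[2m]\to[2m]\big\}.
$$
The diameter of $(V,d)$ is at most $L$, so $A_0\le m^{1-p}L^p$. We claim that
\begin{equation}\label{eq:recursion}
\forall\,j\in[J],\qquad A_j\le7m^{1-p}+2^{-p}A_{j-1}.
\end{equation}

Indeed, fix $y\in\cG_j$ and $\pi:[2m]\to[2m]$. By~\eqref{eq:descend} there is $z\in\cG_{j-1}$ with $d(y_{\pi(i)},z_i)\le1$ for all $i$. Hence $\|S_f(y\circ\pi)-S_f(z)\|^p\le2m^{1-p}$. As $z\in\cG_0$, there are $w$ and $I$ as in~\eqref{eq:exchange}, and~\eqref{eq:rounding} applies to $z$ and $w$. Since $2|I|\le m$, we can form a tuple $z\circ\pi'$ by listing twice each pair $z^{(i)}$ with $i\in I$, and filling the remaining places with the pair $(z_1,z_1)$. Then
$$
S_f(w)=\frac12S_f(z\circ\pi')+\frac1m\sum_{i\notin I}\big(f(w_{2i-1})-f(w_{2i})\big).
$$
The pairs in the last sum belong to $W$, so $\|S_f(w)\|^p\le2^{-p}A_{j-1}+m^{1-p}$. Adding the three estimates proves~\eqref{eq:recursion}.

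Since $2^J\ge L$, an iteration of~\eqref{eq:recursion} gives $A_J\lesssim_pm^{1-p}$. Because $\mu(\cG_J)\ge1/2$, some $y\in\cG_J$ satisfies $d(y_1,y_2)=L$. Choose $\pi$ so that $y\circ\pi$ consists of $m$ copies of the pair $(y_1,y_2)$. Then
$$
\|f(y_1)-f(y_2)\|=\|S_f(y\circ\pi)\|\le A_J^{1/p}\lesssim_pm^\eta\lesssim_p\Big(1+\frac k\ell\Big)^\eta,
$$
which completes the proof.\qed

\section{Further discussion and open problems}\label{sec:open}

Theorem~\ref{thm:sharp} identifies the exponent of $\log n$, but its two sides differ by a factor of $(\log\log n)^{1/(1-p)}$, and we have not determined the exact order of $\kk_p(n,D)$. The loss in Section~\ref{sec:lower} has two sources. We round the embedding to a grid whose size is polynomial in $\log n$, and our graph needs polylogarithmic degree for the union bound over summaries. We expect that the upper bound is the truth for constant $D$, and that any bounded-degree expander attains it.

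\begin{conjecture}\label{conj:expander}
Let $\mathsf G$ be a connected regular graph on $[n]$, and let $\lambda_2$ be the second-largest eigenvalue of its normalized adjacency matrix. If $p\in(0,1)$ and $f$ is a $1$-Lipschitz mapping from $([n],d_{\mathsf G})$ to a $k$-dimensional $p$-normed space, then
$$
\frac1{n^2}\sum_{i,j=1}^n\|f(i)-f(j)\|\lesssim_p\frac{k^{1-p}}{1-\lambda_2}.
$$
\end{conjecture}

By Theorem~\ref{thm:main}, the factor $k^{1-p}$ cannot be lowered. The argument that precedes~\eqref{eq:envelope} proves the inequality with $k^{1/p-1}\log(2k)$ in its place. That argument uses the Lipschitz condition only along edges. In a $p$-normed space this is a weaker hypothesis than the Lipschitz condition for all pairs, and a proof of Conjecture~\ref{conj:expander} would presumably have to exploit the difference.

It would also be of interest to describe the whole transition between $p<1$ and $p=1$. Corollary~\ref{cor:uniform} shows that~\eqref{eq:envelope} has the correct order for constant $D$ when $1/\sqrt{\log n}\le1-p\le1/2$. It has the correct order also when $1-p\lesssim1/\log n$, since the right hand side is then of order $\log n$ and $\kk_p(n,D)\le n$. We do not know whether~\eqref{eq:envelope} is sharp throughout the intermediate range.

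\begin{thebibliography}{BIPRW16}

\bibitem[AACD20]{AACD20}
F.~Albiac, J.~L. Ansorena, M.~C\'uth, and M.~Doucha.
Lipschitz free $p$-spaces for $0<p<1$.
\emph{Israel J. Math.}, 240:65--98, 2020.

\bibitem[AK09]{AK09}
F.~Albiac and N.~J. Kalton.
Lipschitz structure of quasi-Banach spaces.
\emph{Israel J. Math.}, 170:317--335, 2009.

\bibitem[ALWZ21]{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Ann. of Math. (2)}, 194(3):795--815, 2021.

\bibitem[AR92]{AR92}
J.~Arias-de-Reyna and L.~Rodr\'iguez-Piazza.
Finite metric spaces needing high dimension for Lipschitz embeddings in Banach spaces.
\emph{Israel J. Math.}, 79(1):103--111, 1992.

\bibitem[BDDW08]{BDDW08}
R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin.
A simple proof of the restricted isometry property for random matrices.
\emph{Constr. Approx.}, 28(3):253--263, 2008.

\bibitem[BIPRW15]{BIPRW16}
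A.~Backurs, P.~Indyk, E.~Price, I.~Razenshteyn, and D.~P. Woodruff.
Nearly-optimal bounds for sparse recovery in generic norms, with applications to $k$-median sketching.
arXiv:1504.01076, 2015.

\bibitem[Bou85]{Bou85}
J.~Bourgain.
On Lipschitz embedding of finite metric spaces in Hilbert space.
\emph{Israel J. Math.}, 52(1-2):46--52, 1985.

\bibitem[CDD09]{CDD09}
A.~Cohen, W.~Dahmen, and R.~DeVore.
Compressed sensing and best $k$-term approximation.
\emph{J. Amer. Math. Soc.}, 22(1):211--231, 2009.

\bibitem[Cha02]{Cha02}
M.~Charikar.
Similarity estimation techniques from rounding algorithms.
In \emph{Proceedings of the 34th ACM Symposium on Theory of Computing}, pages 380--388, 2002.

\bibitem[Don06]{Don06}
D.~L. Donoho.
Compressed sensing.
\emph{IEEE Trans. Inform. Theory}, 52(4):1289--1306, 2006.

\bibitem[Fei00]{Fei00}
U.~Feige.
Approximating the bandwidth via volume respecting embeddings.
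\emph{J. Comput. System Sci.}, 60(3):510--539, 2000.

\bibitem[FPRU10]{FPRU10}
S.~Foucart, A.~Pajor, H.~Rauhut, and T.~Ullrich.
The Gelfand widths of $\ell_p$-balls for $0<p\le1$.
\emph{J. Complexity}, 26(6):629--640, 2010.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. System Sci.}, 69(3):485--497, 2004.

\bibitem[IP11]{IP11}
P.~Indyk and E.~Price.
$K$-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance.
In \emph{Proceedings of the 43rd ACM Symposium on Theory of Computing}, 2011. arXiv:1104.4674.

\bibitem[JL84]{JL84}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
\emph{Contemp. Math.}, 26:189--206, 1984.

\bibitem[JLS87]{JLS87}
W.~B. Johnson, J.~Lindenstrauss, and G.~Schechtman.
On Lipschitz embedding of finite metric spaces in low-dimensional normed spaces.
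In \emph{Geometrical aspects of functional analysis (1985/86)}, Lecture Notes in Math. 1267, pages 177--184. Springer, 1987.

\bibitem[Joh48]{Joh48}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204. Interscience, 1948.

\bibitem[KLMN05]{KLMN05}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor.
Measured descent: a new embedding method for finite metrics.
\emph{Geom. Funct. Anal.}, 15(4):839--858, 2005.

\bibitem[KPR84]{KPR84}
N.~J. Kalton, N.~T. Peck, and J.~W. Roberts.
\emph{An $F$-space sampler}.
London Math. Soc. Lecture Note Ser. 89. Cambridge University Press, 1984.

\bibitem[LLR95]{LLR95}
N.~Linial, E.~London, and Y.~Rabinovich.
The geometry of graphs and some of its algorithmic applications.
\emph{Combinatorica}, 15(2):215--245, 1995.

\bibitem[LN05]{LN05}
J.~R. Lee and A.~Naor.
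Extending Lipschitz functions via random metric partitions.
\emph{Invent. Math.}, 160(1):59--95, 2005.

\bibitem[Mat96]{Mat96}
J.~Matou\v{s}ek.
On the distortion required for embedding finite metric spaces into normed spaces.
\emph{Israel J. Math.}, 93:333--344, 1996.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in combinatorics, 1989}, London Math. Soc. Lecture Note Ser. 141, pages 148--188. Cambridge University Press, 1989.

\bibitem[MNSZ22]{MNSZ22}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik.
A second moment proof of the spread lemma.
Preprint, 2022.

\bibitem[Nao17]{Nao17}
A.~Naor.
A spectral gap precludes low-dimensional embeddings.
In \emph{33rd International Symposium on Computational Geometry}, LIPIcs 77, Art. 50, 2017.

\bibitem[Nao18]{Nao18}
A.~Naor.
Metric dimension reduction: a snapshot of the Ribe program.
In \emph{Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018}, Vol.~I. arXiv:1809.02376.

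\bibitem[Pis81]{Pis81}
G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
In \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. No.~V. \'Ecole Polytechnique, 1981.

\bibitem[Sch11]{Sch11}
G.~Schechtman.
Dimension reduction in $L_p$, $0<p<2$.
arXiv:1110.2148, 2011.

\end{thebibliography}

\end{document}
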